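\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\Gper}{\gamma_{\rm per}}
\newcommand{\rper}{\rho_{\rm per}}
\newcommand{\uper}{u_{\rm per}}
\newcommand{\vc}{v_{\rm c}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

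\title{Global Hartree dynamics of crystals\\ with rough defects and infinite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canc\`es and Stoltz proved that the Hartree dynamics of an insulating crystal is globally well-posed for initial perturbations of finite energy, and for defects that are square-integrable in space and absolutely continuous in time. For host crystals with smeared nuclei, we remove these assumptions. The initial perturbation needs no regularity, the defect may consist of point charges following arbitrary measurable paths, the host may be a metal or at positive temperature, and the Coulomb interaction may have either sign. In place of the energy, we estimate the number of wave packets that stop following the dynamics of a perfect crystal in a uniform field.
\end{abstract}

\section{Introduction}

An ion crossing a solid, or a nucleus whose charge suddenly changes, acts on the surrounding electrons in a way that is neither smooth in space nor slow in time. For finite systems, roughness is not an obstacle to the Hartree model. Besides the theory in the energy space~\cite{Chadam}, there is a global theory for trace-class states with no regularity~\cite{Castella}. It rests on dispersion and on the conservation of the number of electrons.

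\medskip

A crystal contains infinitely many electrons. Let $H$, $\Gper$ and $\rper$ be the mean-field Hamiltonian, the density matrix and the density of the perfect crystal. In the presence of a defect with charge $\nu(t)$, the Hartree equation, or random phase approximation, is
\begin{equation}\label{eq:H}
\ri\frac{d\gamma}{dt}=\Big[H+\vc\big(\kappa(\rho_\gamma-\rper)-\nu(t)\big),\gamma\Big],
\qquad \vc(\varrho)=\varrho\star|\cdot|^{-1}.
\end{equation}
The physical coupling constant is $\kappa=1$. Canc\`es and Stoltz~\cite{CS} solved~\eqref{eq:H} for all times when the host is an insulator, $\gamma(0)-\Gper$ has finite energy, and $\nu\in L^1_{\rm loc}(\R_+,L^2)\cap W^{1,1}_{\rm loc}(\R_+,\cC)$, where $\cC$ is the space of charges of finite Coulomb energy. A related theorem for the Dirac sea with an ultraviolet cut-off is in~\cite{HLSp}.

Later work has mostly concerned homogeneous gases. Global solutions of finite relative energy or free energy were constructed by Lewin and Sabin for bounded short-range interactions~\cite{LS}, by Chen, Hong and Pavlovi\'c for contact interactions~\cite{CHP}, and by Hadama and Hong for interactions given by a finite measure~\cite{HH}. For the Coulomb interaction, see~\cite{NY} for the linearized equation and~\cite{You} for small smooth perturbations of a condensate.

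The large-data results in this list all use a coercive energy, and the argument for finite systems does not replace it. The conserved charge of a crystal is the number of excited electrons \emph{minus} the number of holes. The field creates pairs, the pairs create more field, and the direct estimate of this loop is superlinear.

\medskip

We show that the loop never causes a blow-up. For a host with smeared nuclei, Theorem~\ref{th:main} gives global well-posedness for every $\kappa\in\R$, with no spectral gap, and for defects in $L^4_{\rm loc}(\R_+,\cZ)$, where $\cZ$ contains $\cC$ and all finite measures. The initial state may be any trace-class perturbation of $\Gper$. For an insulator, it may be any state for which the numbers of excited electrons and of holes are finite. To our knowledge, this is the first large-data global result for~\eqref{eq:H} below the energy space.

Smeared nuclei are the setting in which the defect model was introduced~\cite{CDL}, but~\cite{CS} also allows point nuclei in the host, and Theorem~\ref{th:main} does not. For such hosts we obtain only a smaller improvement: no regularity of $\nu$ in time is needed (Proposition~\ref{prop:point}).

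\medskip

Several tools are borrowed. We write $\gamma=uu^*$ with a Hilbert-space-valued function $u$, as in the random field formulation of~\cite{CdS}, and we factor out a phase, as one does for the Gross--Pitaevskii equation~\cite{Gerard}. The fixed point is set on the potential rather than on the state, in the spirit of~\cite{HH}. Selecting good trajectories by integrating a maximal function along the flow is the idea of Crippa and De Lellis~\cite{CDe}, used for the Vlasov--Poisson system in~\cite{BBC}. Periodic problems driven by a macroscopic field appear in the formal asymptotics of~\cite{ELY}.

Section~\ref{sec:model} describes the model and Section~\ref{sec:linear} the response to a prescribed potential. The nonlinear results are stated in Section~\ref{sec:NL}. All proofs are postponed to Section~\ref{sec:proofs}.

\section{The Hartree model for crystals}\label{sec:model}

We write $\jp{x}=(1+|x|^2)^{1/2}$, $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and $\gS_p$ for the Schatten classes on $L^2(\R^3)$. Charges and potentials are real.

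\subsection{Perfect crystals}

Let $\cR$ be a lattice of $\R^3$ with unit cell $\Gamma\ni0$. Except in Proposition~\ref{prop:point}, we assume that
\begin{equation}\label{eq:hyp}
H=-\tfrac12\Delta+V_{\rm per},\qquad \Gper=\varphi(H),
\end{equation}
where $V_{\rm per}$ is smooth and $\cR$-periodic, and $\varphi\ge0$ is a Borel function such that $\jp{\lambda}^N\varphi(\lambda)$ is bounded on the spectrum of $H$ for every $N$. This covers the ground states of insulators and metals, Fermi--Dirac states, and the electron gas. If the nuclear charge is smooth, the self-consistent potential is smooth by elliptic regularity.

A locally Hilbert--Schmidt operator $u$ is identified with the \emph{field} $x\mapsto u(x,\cdot)$, which takes values in $\gh=L^2(\R^3)$. We denote by $|\cdot|$ and $\jp{\cdot,\cdot}$ the norm and scalar product of $\gh$. Then $\|u\|_{\gS_2}=\|u\|_2$, the density of $uu^*$ is $|u|^2$, and operators multiplying $u$ on the left act on $x$. We set $j(a,b)=\mathrm{Im}\jp{a,\nabla b}$.

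Since $(1-\Delta)^l\Gper^{1/2}$ is bounded for all $l$, the field
\[
\uper(t)=\rme^{-\ri tH}\Gper^{1/2}
\]
is bounded together with all its derivatives. We have $|\uper|^2=\rper$, and $j(\uper,\uper)=0$ because the kernel of $\Gper$ is real.

\subsection{Crystals with local defects}

Let $\cC'=\{V\in L^6:\nabla V\in L^2\}$, and let $\cC$ and $\cZ$ be the spaces of charges with $\widehat\nu\in L^1_{\rm loc}$ defined by the norms
\[
\|\nu\|_\cC^2=D(\nu,\nu)=4\pi\int\frac{|\widehat\nu(k)|^2}{|k|^2}\,dk,\qquad
\|\nu\|_\cZ^2=\int\frac{|\widehat\nu(k)|^2}{|k|^2(1+|k|^2)}\,dk .
\]
The space $\cZ$ contains $\cC$ and the finite measures, and
\begin{equation}\label{eq:Z}
\|\varrho\|_\cZ\le C\|\varrho\|_1,\qquad \|\mathrm{div}\,J\|_\cZ\le \|J\|_{H^{-1}}.
\end{equation}
The map $\vc$ is an isomorphism from $\cZ$ onto $\cY=L^2+\cC'$.

Fix a ball $B$ centered at $0$ whose closure contains no other point of the reciprocal lattice. Let $\eta$ be a real even Schwartz function such that the symbol of $\eta\star$ is supported in $B$ and equals $1$ near $0$. We set
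\[
V^\sharp=\eta\star V,\qquad V^\flat=V-V^\sharp,\qquad \|V\|_\cY=\|\nabla V^\sharp\|_2+\|V^\flat\|_2 .
\]
Then $\vc(\varrho)^\flat=w\star\varrho$, with an even kernel satisfying $|w(x)|\le C_N|x|^{-1}\jp{x}^{-N}$ for all $N$. If $n$ is periodic, $\eta\star n$ is its mean value. Let $\cB$ be the space of real $\theta\in\cC'$ with spectrum in $\overline B$. Its norm $\|\nabla\theta\|_2$ controls $\|\theta\|_{W^{k,\infty}}$ and $\|\nabla\theta\|_{H^k}$ for every $k$.

Our set of states is
\begin{equation}\label{eq:X}
\cX=\Big\{\gamma=uu^*\ \Big|\ u=\rme^{\ri\theta}\Gper^{1/2}+b,\ \ \theta\in\cB,\ \ b\in\gS_2,\ \ \rho_\gamma-\rper\in\cZ\Big\}.
\end{equation}
No derivative of $b$ is involved, so the kinetic energy may be locally infinite. The class $\gS_2$ cannot be enlarged to $\gS_p$ with $p>2$ if densities are to be locally integrable. Indeed, $b=\sum_l l^{-1/2}|\phi_l\rangle\langle\phi_l|$, with orthonormal $\phi_l$ supported in $\Gamma$, puts infinitely many electrons in one cell.

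We call the host \emph{insulating} if $\Gper=P=1_{(-\infty,\varepsilon_{\rm F}]}(H)$ with $\varepsilon_{\rm F}$ in a spectral gap. In that case, let $Q^{--}=PQP$, $Q^{++}=(1-P)Q(1-P)$, and
\[
\gS_1^0=\{Q\in\gS_2\ |\ Q^{++},Q^{--}\in\gS_1\},\qquad \Tr_0Q=\Tr\,Q^{++}+\Tr\,Q^{--}.
\]
With $\Lambda=(1-\Delta)^{1/2}$, the energy space $\cQ$ of~\cite{CDL,CS} consists of the self-adjoint $Q$ with $\Lambda Q\in\gS_2$ and $\Lambda Q^{\pm\pm}\Lambda\in\gS_1$. Its convex subset $\cK$ is defined by $0\le P+Q\le1$.

\begin{lemma}\label{lem:X}
A bounded operator $\gamma\ge0$ belongs to $\cX$ if $\gamma-\Gper\in\gS_1$. If the host is insulating, it also belongs to $\cX$ when $\gamma\le1$ and $\gamma-P\in\gS_1^0$.
\end{lemma}

\section{Response to a prescribed potential}\label{sec:linear}

\subsection{Well-posedness of the linear dynamics}

On a bounded time interval, let $S=C^0_tL^2\cap L^{8/3}_tL^4$ and $N=L^1_tL^2+L^{8/5}_tL^{4/3}$. H\"older's inequality gives $\|Vb\|_N\le C\|V\|_{L^4_t\cY}\|b\|_S$. By the Strichartz estimates~\cite{Yajima}, $H+V(t)$ therefore has a unitary propagator $U_V(t,s)$ for every $V\in L^4_t\cY$. The solution of $\ri\partial_tb=(H+V)b+r$ is unique in $S$ and satisfies
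\begin{equation}\label{eq:Str}
\|b\|_S\le C\big(\|b(0)\|_2+\|r\|_N\big),\qquad \|b(t)\|_2\le\|b(0)\|_2+\int_0^t\|r\|_2 ,
\end{equation}
where $C$ depends only on bounds for $\|V\|_{L^4_t\cY}$ and the length of the interval. The same proofs apply to $\gh$-valued functions.

Given $u^0=\rme^{\ri\theta^0}\Gper^{1/2}+b^0$, we put
\begin{equation}\label{eq:ansatz}
u(t)=U_V(t,0)u^0,\quad \rho=|u|^2,\quad \theta(t)=\theta^0-\int_0^tV^\sharp,\quad a=\rme^{\ri\theta}\uper,\quad b=u-a .
\end{equation}

\begin{proposition}\label{prop:lin}
The map $(\theta^0,b^0,V)\mapsto(\theta,b,\rho-\rho(0))$ sends $\cB\times\gS_2\times L^4((0,T),\cY)$ into $C^0([0,T],\cB\times\gS_2\times\cZ)$. On bounded sets it is bounded and Lipschitz, uniformly for bounded $T$.
\end{proposition}

\subsection{The perfect crystal in a uniform field}

Seen from a frame that falls freely in a uniform field, the electrons feel no field, but the lattice moves along some path. Let $V_{\rm ext}=V_{\rm per}-\kappa\,w\star\rper$. For $\xi\in C^0([0,T],\R^3)$ we consider the cell problem
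\begin{equation}\label{eq:cell}
\ri\partial_t\psi=\big(-\tfrac12\Delta+W\big)\psi,\qquad W=V_{\rm ext}(\cdot+\xi(t))+\kappa\,w\star|\psi|^2,\qquad\psi(0)=\Gper^{1/2}.
\end{equation}
It is posed in the spaces $H^k_\#$ of fields with $\psi(x+y,z+y)=\psi(x,z)$ for all $y\in\cR$, endowed with the norm of $H^k(\Gamma,\gh)$.

\begin{lemma}\label{lem:cell}
Problem~\eqref{eq:cell} has a unique solution $\psi[\xi]\in\bigcap_kC^0([0,T],H^k_\#)$. The mean of $|\psi[\xi]|^2$ is that of $\rper$, and $\psi[0]=\uper$. For every $k$ and $t\le T$,
\[
\|\psi[\xi](t)\|_{H^k_\#}\le C_k,\qquad \|\psi[\xi](t)-\psi[\xi'](t)\|_{H^k_\#}\le C_k\sup_{[0,t]}|\xi-\xi'|,
\]
where $C_k$ does not depend on the paths $\xi,\xi'$.
\end{lemma}

\section{Nonlinear Hartree dynamics}\label{sec:NL}

\subsection{Global well-posedness}

We say that $\gamma$ is a \emph{solution} of~\eqref{eq:H} on $[0,T_*)$ with initial state $\gamma^0\in\cX$ if, for some $V\in L^4_{\rm loc}([0,T_*),\cY)$,
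\begin{equation}\label{eq:sol}
\gamma(t)=U_V(t,0)\gamma^0U_V(t,0)^*,\qquad V(t)=\vc\big(\kappa(\rho_{\gamma(t)}-\rper)-\nu(t)\big)\quad\text{for a.e. }t .
\end{equation}
The Pauli constraint $\gamma\le1$ and the property of being a projector are then propagated.

\begin{theorem}\label{th:main}
Assume~\eqref{eq:hyp}. Let $\kappa\in\R$, $\nu\in L^4_{\rm loc}(\R_+,\cZ)$ and $\gamma^0\in\cX$. Then~\eqref{eq:H} has a unique solution on $\R_+$ with initial state $\gamma^0$, and $\gamma(t)\in\cX$ for all $t$. For every $T$, with the notation~\eqref{eq:ansatz}, the map
\[
(\theta^0,b^0,\rho_{\gamma^0}-\rper,\nu)\mapsto(\theta,b,\rho_\gamma-\rper)\in C^0([0,T],\cB\times\gS_2\times\cZ)
\]
is bounded and Lipschitz on sets of data that are bounded in $\cB\times\gS_2\times\cZ\times L^4((0,T),\cZ)$.
\end{theorem}

For instance, one may take $\nu(t)=\sum_lz_l(t)\delta_{x_l(t)}$, with arbitrary measurable paths $x_l$ and $\sum_l|z_l|\in L^4_{\rm loc}(\R_+)$. For insulators, the theorem takes the following form.

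\begin{corollary}\label{cor:ins}
Assume in addition that the host is insulating, that $Q^0\in\gS_1^0$ and that $0\le P+Q^0\le1$. Then the solution with initial state $P+Q^0$ satisfies $Q=\gamma-P\in C^0(\R_+,\gS_1^0)$, and $\Tr_0Q(t)=\Tr_0Q^0$ for all $t$.
\end{corollary}

The solutions of~\cite{CS} satisfy~\eqref{eq:sol} with $V\in L^\infty_{\rm loc}(\R_+,\cC')$. They therefore coincide with ours when both are defined.

\medskip

Local existence follows from Proposition~\ref{prop:lin}. The difficulty is the a priori bound, and the idea is as follows. We cut the crystal into one wave packet per cell, and let each packet fall in the long-range field. A packet is \emph{good} as long as it is well described by the cell problem~\eqref{eq:cell}, and \emph{lost} afterwards. A strong field does not spoil a packet; only the gradient of the field does. We know nothing about the motion of the lost packets, but $m$ of them carry a charge $O(m)$. The field gradient of a point charge decays like $|x|^{-3}$, which misses integrability only by a logarithm. This leads to $m'\le Cm\log m$, which excludes blow-up.

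\subsection{Hosts with point nuclei}

Our argument needs the regularity of $V_{\rm per}$ in Lemma~\ref{lem:cell} and in the localization of the packets. We do not know whether Theorem~\ref{th:main} holds when the host itself has point nuclei. Under exactly the assumptions of~\cite{CS} on the host, we can remove the hypothesis $\nu\in W^{1,1}_{\rm loc}(\R_+,\cC)$.

\begin{proposition}\label{prop:point}
Let $\kappa=1$, and let the host be an insulating Hartree ground state whose nuclear charge is a locally finite periodic measure. For $Q^0\in\cK$ and $\nu\in L^1_{\rm loc}(\R_+,L^2\cap\cC)$, the Duhamel formulation of~\eqref{eq:H} has a unique solution $Q=\gamma-P\in C^0(\R_+,\cQ)$, and it takes values in $\cK$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:X}}

We take $\theta=0$ and $u=\gamma^{1/2}$. In the first case, the Powers--St\o rmer inequality~\cite{PS} gives $\|\gamma^{1/2}-\Gper^{1/2}\|_{\gS_2}^2\le\|\gamma-\Gper\|_{\gS_1}$, and $\rho_\gamma-\rper\in L^1$.

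In the second case, let $Q=\gamma-P$. The diagonal blocks of $(\gamma^{1/2}-P)^2$ are $Q^{++}$ and $P(1-\gamma^{1/2})^2P\le-Q^{--}$, so $\gamma^{1/2}-P\in\gS_2$. For an insulator,
\begin{equation}\label{eq:comm}
\|[V,P]\|_{\gS_2}\le C\|V\|_\cY .
\end{equation}
For $V\in\cC'$ this is recalled in~\cite{CS} from the proof of~\cite[Lemma~5]{CDL}. For $V\in L^2$ it holds because $\rper$ is bounded. By duality, the off-diagonal blocks of $Q$ have densities in $\cC$. The diagonal blocks have densities in $L^1$. \qed

\subsection{Proof of Proposition~\ref{prop:lin}}

We first record a charge balance, which will be used for two different decompositions of $u$.

\begin{lemma}\label{lem:bal}
Let $u=a+b$ on $[0,t]$ be any decomposition with $a\in L^\infty_sW^{2,\infty}$, $\partial_sa\in L^1_sL^\infty$, $b\in C^0_sL^2$ and $r=(H+V-\ri\partial_s)a\in L^1_sL^2$. Then, with $J=j(a,a)+j(a,b)+j(b,a)$,
\begin{equation}\label{eq:bal}
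\rho(t)-\rho(0)=|b(t)|^2-|b(0)|^2-\int_0^t\big(\mathrm{div}\,J+2\,\mathrm{Im}\jp{b,r}\big)\,ds .
\end{equation}
Moreover, $\|j(a,b)\|_{H^{-1}}+\|j(b,a)\|_{H^{-1}}\le C\|a\|_{W^{1,\infty}}\|b\|_2$ for any two fields.
\end{lemma}

\begin{proof}
We have $\ri\partial_sa=(H+V)a-r$ and $\ri\partial_sb=(H+V)b+r$. The regularity of $a$ allows us to differentiate $|a|^2+2\,\mathrm{Re}\jp{a,b}=\rho-|b|^2$ in the sense of distributions. The potential terms are locally integrable and cancel, as do the terms $\pm2\,\mathrm{Im}\jp{a,r}$. What remains is~\eqref{eq:bal}. The last bound follows from $\jp{a,\nabla b}=\nabla\jp{a,b}-\jp{\nabla a,b}$.
\end{proof}

For the field $a$ of~\eqref{eq:ansatz}, a direct computation gives $j(a,a)=\rper\nabla\theta$ and
\[
r=\rme^{\ri\theta}\Big(V^\flat+\tfrac12|\nabla\theta|^2-\tfrac\ri2\Delta\theta-\ri\nabla\theta\cdot\nabla\Big)\uper ,
\]
so that
\begin{equation}\label{eq:r}
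\|r\|_2\le C\|V^\flat\|_2+C(1+\|\nabla\theta\|_\infty)\|\nabla\theta\|_2 .
\end{equation}
Hence $\theta\in C^0_t\cB$, $a\in C^0_tW^{1,\infty}$ and $r\in L^1_tL^2$ are bounded Lipschitz functions of the data on bounded sets.

The remainder $b$ is the solution in $S$ of $\ri\partial_tb=(H+V)b+r$ with $b(0)=b^0$. To see this, apply the sum of $a$ and that solution to a vector of $L^2$, and use uniqueness in $S$. For two sets of data, $b-b'$ solves the same equation with source $(V-V')b'+r-r'$. By~\eqref{eq:Str}, $b\in S$ is bounded and Lipschitz in the data. The same then holds for $\rho-\rho(0)\in C^0_t\cZ$, by Lemma~\ref{lem:bal} and~\eqref{eq:Z}. \qed

\subsection{Proof of Lemma~\ref{lem:cell}}

Scalar products of elements of $H^k_\#$ are periodic functions. Integration by parts on $\Gamma$ thus produces no boundary terms, and the free group is unitary on $H^k_\#$. By Hardy's inequality and the decay of $w$,
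\[
\|w\star\jp{\phi_1,\phi_2}\|_\infty\le C\|\phi_1\|_{H^1_\#}\|\phi_2\|_{H^0_\#}.
\]
Apply the Leibniz rule, and put the extra derivative on the less differentiated factor inside the convolution. For $k\ge1$, the $H^k_\#$ norm of $(w\star|\psi|^2)\psi$ is then bounded by products of three Sobolev norms of $\psi$, of orders at most $k$ and with sum at most $k+1$. The nonlinearity is therefore Lipschitz on bounded sets of $H^k_\#$, and interpolation gives
\begin{equation}\label{eq:tame}
\|(w\star|\psi|^2)\psi\|_{H^k_\#}\le C_k\|\psi\|_{H^1_\#}^2\|\psi\|_{H^k_\#}.
\end{equation}
This yields a unique smooth local solution, for which $\int_\Gamma|\psi|^2$ is conserved. The quantity
\[
\mathcal E=\frac12\int_\Gamma|\nabla\psi|^2+\frac\kappa2\int_\Gamma(w\star|\psi|^2)|\psi|^2\ \ge\ \frac14\int_\Gamma|\nabla\psi|^2-C
\]
satisfies $\mathcal E'=-\int_\Gamma\nabla V_{\rm ext}(\cdot+\xi)\cdot j(\psi,\psi)\le C\|\psi\|_{H^1_\#}$. So $\psi$ is bounded in $H^1_\#$, uniformly in $\xi$. Gronwall's lemma and~\eqref{eq:tame} give the bounds in $H^k_\#$, hence global existence. The Lipschitz bound follows from Gronwall's lemma for the difference of two solutions. Finally, $\uper$ solves~\eqref{eq:cell} for $\xi=0$. \qed

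\subsection{Wave packets}

Choose $\chi\in C_c^\infty(\R^3)$ whose translates $\chi_y=\chi(\cdot-y)$, $y\in\cR$, sum to $1$, and set $p_y=\chi_y\Gper^{1/2}$. Let $\Sigma^k_y$ be the space with norm $\sum_{|\alpha|+|\beta|\le k}\|(x-y)^\alpha\partial^\beta\phi\|_2$. The fields $p_y$ are bounded in $\Sigma_y^k$, uniformly in $y$.

Let $\cU[\xi](t)$ be the propagator, from time $0$ to time $t$, of the operator $-\frac12\Delta+W$ in~\eqref{eq:cell}. By Lemma~\ref{lem:cell}, $W$ is bounded in every $W^{k,\infty}$ and is Lipschitz in $\xi$ for these norms. The commutator of $(x-y)^\alpha\partial^\beta$ with $-\frac12\Delta+W$ is a combination, with bounded coefficients, of monomials of no larger degree. Gronwall's lemma and Duhamel's formula then show that $\cU[\xi](t)$ is bounded on $\Sigma_y^k$ and Lipschitz in $\xi$, uniformly in $y$ and $\xi$. By the Sobolev embedding, for all $l$ and $\beta$,
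\begin{equation}\label{eq:loc}
\begin{aligned}
|\partial^\beta\cU[\xi](t)p_y(x)|&\le C\jp{x-y}^{-l},\\
|(\cU[\xi](t)-\cU[\xi'](t))p_y(x)|&\le C\jp{x-y}^{-l}\sup_{[0,t]}|\xi-\xi'| .
\end{aligned}
\end{equation}
Also $\psi[\xi]=\sum_y\cU[\xi]p_y$, since both sides solve the same linear problem in $H^2_\#$.

The next lemma says that errors made on different packets add up in square.

\begin{lemma}\label{lem:orth}
For any bounded operators $L_y:\Sigma^k_y\to L^2$ acting on scalar functions,
\[
\Big\|\sum_yL_yp_y\Big\|_{\gS_2}^2\le C_k\sum_y\|L_y\|^2 .
\]
\end{lemma}

\begin{proof}
Take $\widetilde\chi\in C_c^\infty$ with $\widetilde\chi\chi=\chi$, and an integer $l$ with $2l\ge k+2$. Write $p_y=A_yB_y$, where $A_y=\chi_y(1-\Delta)^{-l}$ and $B_y=(1-\Delta)^l\widetilde\chi_y\Gper^{1/2}$. The column $(B_y)_y$ is bounded from $L^2$ to $\ell^2(\cR,L^2)$, because $(1-\Delta)^l$ is local and $\Gper^{1/2}$ maps $L^2$ to $H^{2l}$. Each $A_y$ is Hilbert--Schmidt from $L^2$ to $\Sigma^k_y$, with norm independent of $y$. The row $(L_yA_y)_y$ thus has squared Hilbert--Schmidt norm at most $C\sum_y\|L_y\|^2$. The sum to be estimated is the product of the row and the column.
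\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\subsubsection{Local theory}

For $V\in L^4((0,\tau),\cY)$, let $\rho$ be given by~\eqref{eq:ansatz} and set $\mathcal F(V)=\vc(\kappa(\rho-\rper)-\nu)$. By Proposition~\ref{prop:lin}, for $\tau\le1$ and $V,V'$ in the unit ball,
\[
\|\mathcal F(V)\|_{L^4_t\cY}\le C\tau^{1/4}+C\|\nu\|_{L^4((0,\tau),\cZ)},\qquad
\|\mathcal F(V)-\mathcal F(V')\|_{L^4_t\cY}\le C\tau^{1/4}\|V-V'\|_{L^4_t\cY}.
\]
So $\mathcal F$ has a fixed point when $\tau$ is small. The solution stays in $\cX$, since $u(t)\rme^{\ri tH}=\rme^{\ri\theta(t)}\Gper^{1/2}+b(t)\rme^{\ri tH}$.

For two solutions with the same data, Proposition~\ref{prop:lin} gives $\|(V-V')(t)\|_\cY^4\le C\int_0^t\|V-V'\|_\cY^4$, whence uniqueness. The same argument gives Lipschitz dependence on the data as long as the potentials are bounded in $L^4_t\cY$. If $T_*<\infty$ and $V\in L^4((0,T_*),\cY)$, then $\gamma(T_*)$ is defined, belongs to $\cX$, and the solution can be continued.

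It therefore remains to prove the following claim. \emph{If $\gamma$ is a solution on $[0,T_*)$ and $T_*\le T$, then $\|V\|_{L^4((0,T_*),\cY)}$ is bounded in terms of $T$ and the norms of the data.} We may assume $T\ge1$. In the next two subsections, $C$ depends only on the host, $\kappa$ and $T$.

\subsubsection{Good and lost packets}

Let $\omega=\jp{\cdot}^{-4}$. Call $q\ge0$ \emph{slowly varying} if $q(x+z)\le C\jp{z}^4q(x)$. Convolutions of nonnegative functions with $\omega$ or $\jp{\cdot}^{-3}$ are slowly varying, and the Hardy--Littlewood maximal operator $M$ preserves this property. For slowly varying $q$ and uniformly separated points $x_y$,
\begin{equation}\label{eq:sample}
\sum_yq(x_y)^p\le C\|q\|_p^p,\qquad p=1,2 .
\end{equation}
We also use that $|q|\le C\,\omega\star|q|$ when the spectrum of $q$ lies in a fixed ball.

\paragraph{The long-range field.}
Define the averaged charge $\sigma=\eta\star(\rho-\rper)\in C^0_tL^2$, and split it as $\sigma_1=\sigma1_{\{|\sigma|>1\}}$ and $\sigma_2=\sigma-\sigma_1$. Let $\widetilde\eta$ be a real Schwartz function with compact spectrum such that $\widetilde\eta\star\eta=\eta$. The kernel $K=\nabla\vc(\widetilde\eta)$ satisfies $|K|\le C\jp{x}^{-2}$ and $|\nabla K|\le C\jp{x}^{-3}$, and
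\begin{equation}\label{eq:E}
\nabla V^\sharp=\kappa K\star\sigma_1+E,\qquad E=K\star(\kappa\sigma_2-\eta\star\nu),\qquad\|\nabla E\|_2\le C(\|\sigma_2\|_2+\|\nu\|_\cZ).
\end{equation}
Distinguishing whether or not $|x-x'|\le\frac12\min(\jp{x},\jp{x'})$, we find
\[
|K(x)-K(x')|\le C|x-x'|\big(\jp{x}^{-3}+\jp{x'}^{-3}\big).
\]
For $E$ we use the classical inequality $|E(x)-E(x')|\le C|x-x'|(M|\nabla E|(x)+M|\nabla E|(x'))$, see~\cite{Haj}. For a suitable constant $C_0$, the slowly varying function
\[
F=C_0\Big(\jp{\cdot}^{-3}\star|\sigma_1|+M(\omega\star|\nabla E|)\Big)
\]
thus satisfies
\begin{gather}
|\nabla V^\sharp(x)-\nabla V^\sharp(x')|\le|x-x'|\big(F(x)+F(x')\big),\label{eq:two}\\
|V^\sharp(x')-V^\sharp(x)-\nabla V^\sharp(x)\cdot(x'-x)|\le C\jp{x-x'}^6F(x).\label{eq:taylor}
\end{gather}

\paragraph{Falling packets.}
For $y\in\cR$, solve
\[
\ddot X_y=-\nabla V^\sharp(t,X_y),\qquad \dot S_y=\tfrac12|\dot X_y|^2-V^\sharp(t,X_y),
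\]
with $X_y(0)=y$, $\dot X_y(0)=0$ and $S_y(0)=\theta^0(y)$. Put $\xi_y=X_y-y$ and $\Theta_y(t,x)=S_y+\dot X_y\cdot(x-X_y)$, and define
\[
(\cV_y(t)\phi)(x)=\rme^{\ri\Theta_y}\,(\cU[\xi_y](t)\phi)(x-\xi_y),\qquad n_y(t,x)=|\psi[\xi_y](t,x-\xi_y)|^2 .
\]
Since $-\partial_t\Theta_y-\frac12|\nabla\Theta_y|^2=V^\sharp(X_y)+\nabla V^\sharp(X_y)\cdot(x-X_y)$, we have $(H+V-\ri\partial_t)\cV_y=R_y\cV_y$, where
\begin{align*}
R_y&=D_y+V^\sharp-V^\sharp(X_y)-\nabla V^\sharp(X_y)\cdot(x-X_y),\\
D_y&=V^\flat-\kappa\,w\star(n_y-\rper)=w\star\big(\kappa(\rho-n_y)-\nu\big).
\end{align*}
We measure the error rate and the accumulated error of packet $y$ by
\[
f_y(t)=F(t,X_y)+\big\|\jp{\cdot-X_y}^{-14}D_y(t)\big\|_2,\qquad g_y(t)=(\omega\star|\nabla\theta^0|)(y)+\int_0^tf_y .
\]
We have $|\theta^0(x)-\theta^0(y)|\le C\jp{x-y}^5g_y(0)$ and $\jp{x-X_y}^{14}|\cV_y\phi|\le C\|\phi\|_{\Sigma_y^{16}}$. Hence~\eqref{eq:taylor} and Duhamel's formula give
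\begin{equation}\label{eq:err}
\|R_y\cV_y\|_{\Sigma^{16}_y\to L^2}\le Cf_y,\qquad \big\|U_V(t,0)\rme^{\ri\theta^0}-\cV_y(t)\big\|_{\Sigma^{16}_y\to L^2}\le Cg_y(t).
\end{equation}
Only the unitarity of $U_V$ is used here.

Let $\varepsilon=1/(8T)$. The set of good packets, which decreases with time, and the quantity to be estimated are
\[
G_t=\{y\in\cR\ |\ g_y(t)<\varepsilon\},\qquad \mu(t)=2+\|b^0\|_2^2+\sum_y\bar g_y(t)^2,\qquad \bar g_y=\min(g_y,\varepsilon).
\]
By~\eqref{eq:sample}, $\mu(0)\le2+\|b^0\|_2^2+C\|\nabla\theta^0\|_2^2$.

Let us check that $\mu$ is finite on $[0,t_1]$ for each $t_1<T_*$. Here $C'$ may depend on $t_1$ and on the solution. The displacements $\xi_y$ are bounded by $C'$, and consequently
\[
\sup_{[0,t_1]}|\xi_y|\le C'\int_0^{t_1}(\omega\star|\nabla V^\sharp|)(s,y)\,ds ,
\]
which is square-summable in $y$. By Lemma~\ref{lem:cell}, $|n_y-\rper|\le C\sup_{[0,t_1]}|\xi_y|$. Moreover, $F$ and $V^\flat$ belong to $L^1((0,t_1),L^2)$, because $\|\sigma_1\|_1\le\|\sigma\|_2^2$. Thus $(f_y)\in L^1((0,t_1),\ell^2)$. It follows that $\mu$ is absolutely continuous on $[0,t_1]$, with
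\begin{equation}\label{eq:mudot}
\mu'(t)=2\sum_{y\in G_t}g_y(t)f_y(t)\quad\text{for a.e. }t.
\end{equation}

\subsubsection{The main estimate}

Fix $t<T_*$ and write $G=G_t$. Unless another time is displayed, all quantities are evaluated at $t$.

\paragraph{Step 1: good trajectories stay ordered.}
Let $y,y'\in G$ and $d=\sup_{[0,t]}|X_y-X_{y'}|$. By~\eqref{eq:two}, $|\dot\xi_y-\dot\xi_{y'}|\le d\,(g_y(t)+g_{y'}(t))$ on $[0,t]$. Hence $d\le|y-y'|+2T\varepsilon d$, and so $d\le2|y-y'|$. We obtain, on $[0,t]$,
\begin{equation}\label{eq:traj}
|\dot\xi_y-\dot\xi_{y'}|+|\xi_y-\xi_{y'}|\le C|y-y'|\big(g_y(t)+g_{y'}(t)\big),\qquad|\xi_y-\xi_{y'}|\le\tfrac12|y-y'| .
\end{equation}
In particular, the points $(X_y(s))_{y\in G}$ are uniformly separated for each $s\le t$.

The phases are also close. The function $\delta=S_{y'}-S_y-\dot X_y\cdot(X_{y'}-X_y)$ satisfies $\delta(0)=\theta^0(y')-\theta^0(y)$ and
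\[
\dot\delta=\tfrac12|\dot X_{y'}-\dot X_y|^2-\big(V^\sharp(X_{y'})-V^\sharp(X_y)-\nabla V^\sharp(X_y)\cdot(X_{y'}-X_y)\big).
\]
Since $\Theta_{y'}-\Theta_y=\delta+(\dot X_{y'}-\dot X_y)\cdot(x-X_{y'})$, we deduce from~\eqref{eq:taylor} and~\eqref{eq:traj} that
\begin{equation}\label{eq:phase}
|\Theta_{y'}-\Theta_y|\le C\jp{y-y'}^6\jp{x-X_{y'}}(g_y+g_{y'}).
\end{equation}

\paragraph{Step 2: the good packets describe the solution up to an $L^2$ error.}
For $s\le t$, let
\[
a^G(s)=\sum_{y\in G}\cV_y(s)p_y,\qquad b^G(s)=u(s)-a^G(s).
\]
By~\eqref{eq:loc} and the separation of the centers, the series converges locally uniformly and $|a^G|\le C$. Now
\[
b^G(s)=U_V(s,0)b^0+\sum_{y\in\cR}L_yp_y,\qquad L_y=U_V(s,0)\rme^{\ri\theta^0}-1_{\{y\in G\}}\cV_y(s).
\]
We have $\|L_y\|\le C\bar g_y(t)$. For $y\in G$ this is~\eqref{eq:err}, and for $y\notin G$ it holds because $\bar g_y(t)=\varepsilon$. Lemma~\ref{lem:orth} gives
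\begin{equation}\label{eq:bG}
\sup_{s\le t}\|b^G(s)\|_2^2\le C\mu(t),\qquad\big|\rho-|a^G|^2\big|\le C|b^G|+|b^G|^2 .
\end{equation}

\paragraph{Step 3: near a good packet, $|a^G|^2$ is almost periodic.}
Let $h_y=\sum_{y'}\jp{y-y'}^{-4}\bar g_{y'}$, so that $\bar g_y\le h_y$ and $\sum_yh_y^2\le C\mu$. We claim that
\begin{equation}\label{eq:per}
\big||a^G(x)|^2-n_y(x)\big|\le C\jp{x-X_y}^{10}h_y\qquad\text{for }y\in G,\ x\in\R^3 .
\end{equation}
Write $\phi_{y'}[\xi](x)=(\cU[\xi](t)p_{y'})(x-\xi(t))$. We compare, term by term, the two bounded fields
\[
a^G=\sum_{y'\in G}\rme^{\ri\Theta_{y'}}\phi_{y'}[\xi_{y'}]\qquad\text{and}\qquad\rme^{\ri\Theta_y}\psi[\xi_y](\cdot-\xi_y)=\sum_{y'\in\cR}\rme^{\ri\Theta_y}\phi_{y'}[\xi_y].
\]
For $y'\in G$, by~\eqref{eq:loc}, \eqref{eq:traj} and~\eqref{eq:phase}, the two terms differ by at most
\[
C\jp{y-y'}^6(g_y+g_{y'})\sup_z\jp{x-z}^{-10},
\]
where $z$ runs over the segment joining $X_{y'}$ to $y'+\xi_y$. On this segment, $|z-X_y|\ge\frac12|y-y'|$ by~\eqref{eq:traj}. Therefore $\jp{x-z}^{-10}\le C\jp{x-X_y}^{10}\jp{y-y'}^{-10}$.

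For $y'\notin G$, only the second sum contributes. Its term is at most $C\jp{x-X_y}^{10}\jp{y-y'}^{-10}\bar g_{y'}$, since $\bar g_{y'}=\varepsilon$. Summing over $y'$ proves~\eqref{eq:per}.

\paragraph{Step 4: the averaged charge.}
By~\eqref{eq:traj} and Kirszbraun's theorem, the map $G\ni y\mapsto\xi_y(t)$ extends to a $\frac12$-Lipschitz map $\Xi$ on $\R^3$. Then $\mathrm{id}+\Xi$ is a bijection of $\R^3$. The sets $\Gamma_y=(\mathrm{id}+\Xi)(y+\Gamma)$, $y\in\cR$, thus cover $\R^3$. They have bounded diameters, and $X_y\in\Gamma_y$ for $y\in G$.

The periodic functions $n_y$ and $\rper$ have the same mean, so $\eta\star n_y=\eta\star\rper$. With~\eqref{eq:per}, this gives
\[
\big|\eta\star(|a^G|^2-\rper)\big|\le Ch_y\quad\text{on }\Gamma_y
\]
for $y\in G$. The same bound holds for $y\notin G$, because the left side is bounded and $h_y\ge\varepsilon$. Using~\eqref{eq:bG}, we can therefore write $\sigma=\sigma'+\sigma''$, where $\sigma'=\eta\star|b^G|^2$ and $\|\sigma'\|_1+\|\sigma''\|_2^2\le C\mu$. Since $\min(|\sigma|,\sigma^2)\le4|\sigma'|+4|\sigma''|^2$, we conclude that
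\begin{equation}\label{eq:sigma}
\|\sigma_1\|_1+\|\sigma_2\|_2^2\le C\mu .
\end{equation}

\paragraph{Step 5: the error rates.}
As $w$ is square-integrable and decays rapidly, Minkowski's inequality gives
\[
\big\|\jp{\cdot-X}^{-14}\,w\star q\big\|_2\le C\int\jp{z-X}^{-14}|q(z)|\,dz .
\]
We apply this to $q=\rho-n_y$ and use~\eqref{eq:bG} and~\eqref{eq:per}. For $y\in G$, we get
\[
\big\|\jp{\cdot-X_y}^{-14}D_y\big\|_2\le Ch_y+C\big(\omega\star(|b^G|+|b^G|^2)\big)(X_y)+\big(\omega\star|w\star\nu|^2\big)^{1/2}(X_y).
\]
Add $F(X_y)$, and use~\eqref{eq:sample}, \eqref{eq:E}, \eqref{eq:bG}, \eqref{eq:sigma} and the boundedness of $M$ on $L^2$. With $q_1=|\sigma_1|+|b^G|^2$, the result is
\begin{equation}\label{eq:rate}
f_y\le C\big(\jp{\cdot}^{-3}\star q_1\big)(X_y)+\ell_y,\qquad\|q_1\|_1\le C\mu,\qquad\|\ell\|_{\ell^2(G)}\le C\big(\mu^{1/2}+\|\nu\|_\cZ\big).
\end{equation}

\paragraph{Step 6: conclusion.}
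Let $z\in\R^3$. We use $g_y\le1$ when $|X_y-z|\le\mu^{1/3}$, and the Cauchy--Schwarz inequality for the other good packets. Since the centers are separated,
\[
\sum_{y\in G}g_y\jp{X_y-z}^{-3}\le C\log\mu+C\mu^{1/2}(\mu^{1/3})^{-3/2}\le C\log\mu .
\]
Inserting~\eqref{eq:rate} into~\eqref{eq:mudot}, we find
\[
\mu'\le C\mu\log\mu+C\mu^{1/2}\|\nu\|_\cZ .
\]
Gronwall's lemma applied to $\log\mu$ gives
\begin{equation}\label{eq:mu}
\sup_{t<T_*}\log\mu(t)\le C\Big(\log\mu(0)+\int_0^T\|\nu\|_\cZ\Big).
\end{equation}

\subsubsection{Bound on the potential}

From now on, $C$ may also depend on the norms of the data. By~\eqref{eq:mu}, $\mu\le C$. It remains to control the charge at large distances, and this is now a linear problem.

Since $K\in L^2\cap L^\infty$, \eqref{eq:E} and~\eqref{eq:sigma} give $\|\nabla V^\sharp\|_\infty\le C(1+\|\nu\|_\cZ)$. Hence $|\dot X_y|+\|\nabla\theta\|_\infty\le C$ on $[0,T_*)$. Put $A(t)=1+\int_0^t\|V\|_\cY$. By~\eqref{eq:Str} and~\eqref{eq:r}, the decomposition~\eqref{eq:ansatz} satisfies
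\[
\|a(t)\|_{W^{1,\infty}}\le C,\qquad\|\nabla\theta(t)\|_2+\|b(t)\|_2\le CA(t).
\]

Fix $t$ and $G=G_t$. We apply Lemma~\ref{lem:bal} on $[0,t]$ to $u=a^G+b^G$. The velocities are bounded, so~\eqref{eq:loc} shows that $\|a^G\|_{W^{2,\infty}}\le C$ and $\partial_sa^G\in L^1_sL^\infty$. The residual is $r^G=\sum_{y\in G}R_y\cV_yp_y$. We use Lemma~\ref{lem:orth}, \eqref{eq:err}, the inclusion $G\subset G_s$, and~\eqref{eq:rate} at time $s$, noting that $\|\jp{\cdot}^{-3}\star q_1\|_2\le C\|q_1\|_1$. This gives
\[
\|r^G(s)\|_2\le C\|f(s)\|_{\ell^2(G_s)}\le C(1+\|\nu(s)\|_\cZ).
\]
In particular $b^G\in C^0_sL^2$ by Duhamel's formula, and $\|b^G\|_2\le C$ by~\eqref{eq:bG}. The difference $c=a^G-a=b-b^G$ satisfies $\|c\|_2\le CA$, and
\[
j(a^G,a^G)=\rper\nabla\theta+j(c,a^G)+j(a,c).
\]
The current in~\eqref{eq:bal} therefore obeys $\|J(s)\|_{H^{-1}}\le CA(s)$. By~\eqref{eq:Z}, $\|\rho(t)-\rper\|_\cZ\le CA(t)$, whence
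\[
A'(t)=\|V(t)\|_\cY\le C\big(A(t)+\|\nu(t)\|_\cZ\big).
\]
By Gronwall's lemma $A$ is bounded, and then $\|V\|_{L^4((0,T_*),\cY)}\le C$. This proves the claim and Theorem~\ref{th:main}. \qed

\subsection{Proof of Corollary~\ref{cor:ins}}

Lemma~\ref{lem:X} shows that the theorem applies. Let $U=U_V(t,0)$. The identity
\[
[U,P]=-\ri\int_0^tU_V(t,s)[V(s),P]U_V(s,0)\,ds
\]
holds for bounded potentials, and extends to $V\in L^4_t\cY$ by~\eqref{eq:Str} and~\eqref{eq:comm}. Thus $[U,P]$ is continuous in time with values in $\gS_2$.

Write $Q(t)=Q_1+Q_2$, with $Q_1=UPU^*-P$ and $Q_2=UQ^0U^*$. Both are continuous in $\gS_2$. We have $Q_1^{\pm\pm}=\pm(Q_1^2)^{\pm\pm}$. Moreover, $Q_2^{\pm\pm}$ differs from $U(Q^0)^{\pm\pm}U^*$ by terms containing two Hilbert--Schmidt factors. Hence $Q_1$ and $Q_2$ are continuous in $\gS_1^0$.

We recall from~\cite[Lemmas~1 and~2]{HLS} that two projectors with Hilbert--Schmidt difference define the same generalized trace, and that the generalized trace of their difference is an integer. The first fact gives $\Tr_0Q_2=\Tr_0Q^0$. The second, together with continuity, gives $\Tr_0Q_1=0$. \qed

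\subsection{Proof of Proposition~\ref{prop:point}}

It is shown in~\cite{CS} that conjugation by $\rme^{-\ri tH}$ is uniformly bounded on $\cQ$, and that
\[
\|\rho_Q\|_{L^2\cap\cC}\le C\|Q\|_\cQ,\qquad\|\ri[\vc(\varrho),P+Q]\|_\cQ\le C\|\varrho\|_{L^2\cap\cC}(1+\|Q\|_\cQ).
\]
These bounds give uniqueness. They also give Lipschitz dependence on $\nu\in L^1_t(L^2\cap\cC)$ among solutions that are bounded in $\cQ$. By density, it suffices to bound $\|Q(t)\|_\cQ$ in terms of $\|\nu\|_{L^1_t(L^2\cap\cC)}$ when $\nu\in C^1_t(L^2\cap\cC)$.

For such $\nu$, \cite{CS} provides a global solution in $\cK$. The functional $\mathcal E_0(Q)=\Tr_0((H-\varepsilon_{\rm F})Q)+\frac12D(\rho_Q,\rho_Q)$ satisfies $\|Q\|_\cQ\le C(1+\mathcal E_0(Q))$ on $\cK$, and the energy identity of~\cite{CS} reads
\[
\Big[\mathcal E_0(Q)-D(\rho_Q,\nu)\Big]_0^t=-\int_0^tD(\rho_Q,\nu')\,ds .
\]

For $\phi\in C_c^\infty$, the continuity equation is $\frac{d}{dt}\int\phi\rho_Q=\Tr_0(\ri[H,\phi]Q)$, where $[H,\phi]g=-\mathrm{div}(g\nabla\phi)+\frac12g\Delta\phi$. The Sobolev embedding and the bound $\|qP\|_{\gS_2}\le C\|q\|_2$ give
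\[
\|\Lambda^{-1}[H,\phi]\Lambda^{-1}\|+\|\Lambda^{-1}[H,\phi]P\|_{\gS_2}\le C\|\nabla\phi\|_{H^1}.
\]
The first term controls the contribution of the diagonal blocks of $Q$, and the second that of the off-diagonal blocks. By duality, $\|\partial_t\rho_Q\|_\cZ\le C\|Q\|_\cQ$. We may thus integrate by parts in the energy identity:
\[
\mathcal E_0(Q(t))-\mathcal E_0(Q^0)=\int_0^tD(\partial_s\rho_Q,\nu)\,ds\le C\int_0^t\|\nu\|_{L^2\cap\cC}\big(1+\mathcal E_0(Q)\big)\,ds .
\]
Gronwall's lemma gives the required bound. \qed

\end{document}
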